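# Existence of skin-Anderson transitions in disordered hybrid-nonreciprocal lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disorder traps waves by interference, and nonreciprocal hopping pushes them against a wall. When a lattice is nonreciprocal in only some directions, its skin modes have been predicted to pass from extended to localized along the wall. The prediction rests on a similarity transformation whose condition number grows exponentially with the size, so it leaves the shape of the modes undetermined. Here, we prove that the transition occurs in the eigenvectors themselves. Where the reciprocal Anderson model has absolutely continuous spectrum, the modes carrying the spectral weight of the wall spread over at least a power of the size $L$. Where it is exponentially localized, every mode occupies at most a power of $\ln L$ wall sites, however far away its localization center lies. With a recent theorem on absolutely continuous spectrum, this establishes boundary-extended, boundary-localized and bulk-localized phases for a domain wall in every dimension $d\ge3$. We also show that no imaginary gauge transformation can delocalize the typical modes of an Anderson insulator, even at the boundary-to-bulk transition.

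---

*Introduction.*—Strong disorder localizes the eigenstates of a lattice, and an Anderson transition separates this regime from the metal [1,2]. Asymmetric hopping competes with this localization [3] and drives the eigenstates of an open sample to its boundary, which is the non-Hermitian skin effect [4].

Wang, Wang and Ren [5] studied hybrid-nonreciprocal lattices, which have both reciprocal and nonreciprocal directions. They predicted a skin-Anderson transition from boundary-extended to boundary-localized modes, followed at stronger disorder by a transition to bulk-localized modes. They showed that a strip of fixed width has the Lyapunov exponents of its reciprocal counterpart, and they studied the eigenvectors numerically. Related work treats hybrid skin and Anderson modes by finite-size scaling [6], and single or coupled chains [7,8]. Sparse right eigenvectors were seen numerically in rings [9], and the tails of localized states have been compared with pinned directed polymers [10]. We know of no proof of either boundary phase in a disordered sample that grows in all directions.

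Neither phase follows from the similarity transformation, because a skin mode magnifies the part of a Hermitian eigenfunction that touches the wall. Decoupled clean wires normal to the wall have extended states, yet each skin mode sits on one wire. Conversely, a state bound to an impurity at depth $L$ in a clean lattice is localized, yet its tail covers about $L^{(d-1)/2}$ wall sites. Here, we show that independent disorder rules out both behaviors. The proofs are in the Supplemental Material, Secs. S1–S5.

*Hybrid-nonreciprocal systems.*—The reciprocal counterpart is the Anderson model in $d\ge2$,

$$\tilde H=A+V,\qquad (A\psi)(x)=\sum_{\mu=1}^d t_\mu[\psi(x+e_\mu)+\psi(x-e_\mu)].\tag{1}$$

Here $t_\mu>0$, and the $V_x$ are independent and uniform on $\mathcal W=[-W/2,W/2]$. The spectrum is $|E|\le b+W/2$, with $b=2\sum_\mu t_\mu$. Throughout, $I$ is a compact interval of positive length in the interior of the spectrum.

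Let $\tilde H_\Lambda$ be the restriction to a cube $\Lambda$ of side $L$. Its eigenvalues $E_n$ are almost surely simple, and $\psi_n$ denotes its real normalized eigenvectors. For a positive function $w$, set

$$H=w\tilde H_\Lambda w^{-1}.\tag{2}$$

The right and left eigenvectors of $H$ are $R_n=w\psi_n$ and $\psi_n/w$.

Except in Theorem 3, we take $w(x)=e^{-g\,\mathrm{dist}(x,\Gamma)}$ with $g>0$. The hopping is then $t_de^{g}$ toward the wall $\Gamma$, $t_de^{-g}$ away from it, and reciprocal along it. There are two geometries:

- For an *open boundary*, $\Gamma$ is the first layer of $\Lambda$ normal to $e_d$. The infinite system is a half-space.
- For a *domain wall*, the geometry of the light funnel [11], $\Gamma$ consists of the two central layers. The infinite system is $\mathbb Z^d$.

The eigenvalue equation expresses each layer through the preceding two. For $1\le q\le\infty$, a layer at distance $j$ from $\Gamma$ therefore satisfies

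$$\|\psi_n\|_{q,\text{layer}}\le K_0^{\,j}\|\psi_n\|_{q,\Gamma},\qquad K_0=1+(W+2b)/t_d.\tag{3}$$

If $e^g\ge2K_0$, every mode is thus a skin mode, and $\|R_n\|_q$ is within a constant factor of $\|R_n\|_{q,\Gamma}$.

We describe the shape along the wall by a profile and a participation number,

$$q_n(y)=\frac{|R_n(y)|^2}{\|R_n\|_{2,\Gamma}^2},\qquad \mathcal P_n=\Big(\sum_{y\in\Gamma}\sqrt{q_n(y)}\Big)^2.\tag{4}$$

A profile that is flat on $m$ sites has $\mathcal P_n=m$. The usual participation ratio $(\sum_y q_n(y)^2)^{-1}$ never exceeds $\mathcal P_n$. We use two averages over modes with $E_n\in I$:

$$\bar{\mathcal P}=\frac{\mathbb E\sum_n\mathcal P_n}{\mathbb E\sum_n1},\qquad
\langle F\rangle=\frac{\mathbb E\sum_n\sum_{y\in\Gamma}\psi_n(y)^2F_n(y)}{\mathbb E\sum_n\sum_{y\in\Gamma}\psi_n(y)^2}.\tag{5}$$

The first counts all modes equally. The second weights each mode by the product of its left and right eigenvectors, which is its share of the local density of states of $H$ at the wall. By Sec. S1, the denominators are of order $L^d$ and $|\Gamma|$.

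For every $g>0$, the modes selected by $\langle\cdot\rangle$ are skin modes. Indeed, $\sum_n\psi_n(x)^2=1$ shows that their average fraction of weight beyond distance $r$ from $\Gamma$ is at most $C_ge^{-2gr}$.

*Skin-Anderson transition.*—The two phases of the reciprocal system are described by standard conditions. Write $G_\Lambda=(\tilde H_\Lambda-z)^{-1}$.

**(AC)** The infinite system almost surely has purely absolutely continuous spectrum in a neighborhood of $I$.

**(Loc)** For some $s\in(0,1)$ and $C,\gamma_0>0$, one has $\mathbb E|G_\Lambda(x,y;E)|^s\le Ce^{-\gamma_0|x-y|}$ for all cubes $\Lambda$, all $x,y\in\Lambda$ and all $E\in I$.

**Theorem 1 (boundary-extended phase).** *Assume (AC). There is $\kappa>0$ such that:*

*(a) In both geometries, $\langle\mathbf 1\{q_n(y)>L^{-\kappa}\}\rangle\to0$ as $L\to\infty$.*

*(b) For the domain wall, $\bar{\mathcal P}\ge L^\kappa$ for all large $L$.*

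In particular, the averaged inverse participation ratio $\langle q_n(y)\rangle$ tends to zero.

The mechanism is a count of states. Disorder makes transport slower than ballistic by a power (Sec. S2). In an energy window of width $\eta$, the wall then couples to only a fraction $\eta^{c}$ as many states as it has sites. Absolute continuity forces these few states to supply spectral weight across the wall, so they must be spread out (Sec. S3).

**Theorem 2 (boundary-localized phase).** *Assume (Loc). There is $p<\infty$ such that, in both geometries and for every $k$, with probability at least $1-C_kL^{-k}$,*

$$\|R_n\|_{1,\Gamma}\le C_k(\ln L)^p\,\|R_n\|_{\infty,\Gamma}\quad\text{for every }E_n\in I.\tag{6}$$

*On this event every $\mathcal P_n\le C_k^2(\ln L)^{2p}$. Moreover, $\bar{\mathcal P}\le C(\ln L)^{2p}$.*

Most of these modes come from centers at a distance of order $L$ from the wall. Their tails excite the wall sites, which resonate almost independently. A resonance amplifies the tail by a factor $T$ with probability of order $1/T$, so a few sites dominate any smooth incoming profile (Sec. S4). Rare resonances also drive delocalization on trees [12], whereas here they localize.

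Both theorems hold at any disorder strength at which their hypotheses do. If the reciprocal system passes from (AC) to (Loc) at $W_c$, the wall profiles therefore change from extended to localized at exactly $W_c$.

*Hybrid-nonreciprocal Anderson model.*—Now take $d\ge3$ and $t_\mu=1$. We use three known results.

1. There are an open interval $I_d\subset(-2d,2d)$ and $W_0>0$ such that, for each $0<W<W_0$, the spectrum of $\tilde H$ on $\mathbb Z^d$ is almost surely purely absolutely continuous in $I_d$. This is the main theorem of the preprint [13].
2. Condition (Loc) holds for all $W\ge W_1$, for some $W_1\ge W_0$ [14].
3. For large $W$, $\mathbb E\sum_n|\psi_n(x)\psi_n(y)|\le Ce^{-\gamma_1|x-y|}$ uniformly in $\Lambda$, where $\gamma_1\to\infty$ as $W\to\infty$ [15].

**Corollary (three phases).** *Consider the domain wall with $I\subset I_d$. Fix $g$ so large that $W_2=e^g/2-4d-1$ exceeds $W_1$. There is $W_3<\infty$ such that:*

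*(i) For $0<W<W_0$, all modes are skin modes and $\bar{\mathcal P}\ge L^\kappa$ for large $L$.*

*(ii) For $W_1\le W\le W_2$, all modes are skin modes and $\bar{\mathcal P}\le C(\ln L)^{2p}$.*

*(iii) For $W\ge W_3$, with probability tending to one, each $R_n$ has all but a fraction $1/L$ of its weight within $C\ln L$ of a center $x_n$. At most $C(r+\ln L)L^{d-1}$ centers lie within distance $r$ of the wall.*

Parts (i) and (ii) follow from Eq. (3) and the two theorems.

For (iii), choose $W_3$ so that $\gamma_1>g$, and let $x_n$ maximize $|\psi_n|$. Then $\psi_n(x_n)^2\ge L^{-d}$. By Markov's inequality, with probability tending to one,

$$|\psi_n(y)/\psi_n(x_n)|\le L^Ce^{-\gamma_1|y-x_n|}\quad\text{for all }n,y.$$

The same bound holds for $R_n$ with rate $\gamma_1-g$. If $x_n$ is within $r$ of $\Gamma$, then $\psi_n$ has at least half its weight within $r+C\ln L$ of $\Gamma$. The count follows from $\sum_n\psi_n(y)^2=1$.

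*Boundary-to-bulk localization transition.*—Between regimes (ii) and (iii), the modes leave the wall. There the growth of $w$ balances the decay of $\psi_n$, and one might expect modes that stretch from the center to the wall. Typical modes do not.

**Theorem 3.** *Assume (Loc). There are $C,p<\infty$ such that, for all large $L$ and every nonrandom positive function $w$ on $\Lambda$,*

$$L^{-d}\,\mathbb E\sum_{E_n\in I}\frac{\|R_n\|_1}{\|R_n\|_\infty}\le C(\ln L)^p.\tag{7}$$

The norms now run over the whole sample, and the constants do not depend on $w$. The theorem thus covers any number of nonreciprocal directions and any strength of nonreciprocity. It includes the open-boundary geometry of Ref. [5] with one reciprocal direction.

By Markov's inequality, all but a vanishing fraction of the modes have a participation ratio below $(\ln L)^{2p+1}$. Their fractal dimension is zero on both sides of the boundary-to-bulk transition and at the transition itself.

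*Discussions.*—(i) For $e^g\ge2K_0$, Eq. (3) makes the participation ratio of a skin mode comparable to that of $\psi_n$ restricted to $\Gamma$. A critical fractal dimension, if it exists, is then independent of $g$. At an open boundary it is a property of the surface amplitudes of the Hermitian problem, studied in Ref. [16]. This is consistent with the universality observed in Ref. [5].

(ii) Only part (i) of the Corollary uses Ref. [13]. That theorem concerns $\mathbb Z^d$, which is why the Corollary is stated for a domain wall. For an open boundary, Theorem 1(a) needs (AC) on the half-space, which we do not prove.

(iii) We treat scalar hopping, and Theorems 1 and 2 have one nonreciprocal direction. Theorem 1 concerns averages, with an exponent far below the expected value $d-1$. We do not determine the critical exponent $\nu$ or show that the reciprocal model has only one critical point.

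*Conclusion.*—The metallic and insulating phases of the Anderson model survive the exponentially ill-conditioned map to a hybrid-nonreciprocal lattice. At a domain wall, the mean participation number of the skin modes grows as a power of the size in the first phase and at most polylogarithmically in the second. With Ref. [13], this gives a skin-Anderson transition in a nearest-neighbor model in three and more dimensions.

---

## Supplemental Material

Constants $c,C>0$ may depend on $d,t_\mu,W,I$ and on the constants in (Loc), but not on $L,\eta,w$. We write $z=E+i\eta$. The symbols $\mathbb E_B,\mathbb P_B$ denote averaging over the potential in a set $B$, with the rest fixed.

### S1. Local variations of the potential

Let $G^{(y)}$ be the resolvent with site $y$ deleted. The Schur formula gives

$$G=G^{(y)}+\frac{\phi_y\phi_y^{T}}{V_y-\sigma_y},\qquad \phi_y(y)=1,\qquad \operatorname{Im}\sigma_y=\eta\|\phi_y\|^2,\tag{S1}$$

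where $\phi_y$ and $\sigma_y$ do not depend on $V_y$. Let $\theta_y\in[0,\pi]$ be the angle that $\mathcal W$ subtends at $\sigma_y$. Then

$$\mathbb E_y\operatorname{Im}G(y,y)=\theta_y/W\le\pi/W.\tag{S2}$$

The bound also holds if an absorbing potential is added.

In a cube, eigenvectors that do not vanish at $y$ are proportional to $\phi_y(E)$, where $\sigma_y(E)=V_y$. Since $d\sigma_y/dE=\|\phi_y\|^2$, a change of variables gives the spectral averaging formula [17]

$$\mathbb E_y\sum_{E_n\in I}\psi_n(y)^2F(\psi_n)=\frac1W\int_I\mathbf 1\{\sigma_y(E)\in\mathcal W\}\,F(\phi_y(E))\,dE.\tag{S3}$$

Here $F\ge0$ is any function of the direction of a vector. Summing over $y$ turns estimates for columns of $G_\Lambda(E)$ into estimates for eigenvectors.

By Cramer's rule, a column of $G$ is a ratio of *multi-affine* functions of finitely many $V_x$, meaning functions affine in each variable.

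**Lemma 1.** *Let $P\not\equiv0$ be a multi-affine function of at most $N$ potentials, with values in a normed space. Let $P^*=\sup\|P\|$ over potentials in $\mathcal W$. For $0<\epsilon\le1$,*

$$\mathbb P(\|P\|\le\epsilon P^*)\le C_N\,\epsilon\ln^{N-1}(e/\epsilon).$$

*Proof.* In one variable the sublevel set is an interval, of length $\ell$ say. The slope has norm at most $2\epsilon P^*/\ell$. Hence $1\le\epsilon+2\epsilon W/\ell$, which gives $\ell/W\le4\epsilon$.

In general, start at a maximizer and randomize the coordinates one at a time. This shows that $\|P\|/P^*$ stochastically dominates a product of $N$ independent variables uniform on $[0,1/4]$. That product obeys the stated bound. ∎

Integrating the bound gives, for any $f\ge0$,

$$\mathbb E\min\{1,fP^*/\|P\|\}\le C(\ln L)^N\min(1,f)\,\mathbf 1\{f\ge L^{-2d}\}+CL^{-d}.\tag{S4}$$

The next lemma is a local, conditional form of the lower bound on the density of states [18].

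**Lemma 2.** *There are $r_0\ge10$ and $\delta,c_0>0$ with the following properties. Let $B$ be the set of sites within sup-distance $r_0$ of $y$.*

*(a) In every large cube, for every $y$ and every $E\in I$ outside the spectrum of $\tilde H_{\Lambda\setminus B}$, one has $\mathbb P_B(|\sigma_y(E)|\le W/2-\delta)\ge c_0$.*

*(b) On $\mathbb Z^d$, for $E\in I$ and $0<\eta\le1$, one has $\mathbb P_B(\theta_y\ge c_0)\ge c_0$.*

*Proof.* Choose $\delta$ so that each $E\in I$ admits a $v$ with $|v|\le W/2-5\delta$ and $|E-v|\le b$. Eliminating $\Lambda\setminus B$ gives $G(y,y)=(h-E)^{-1}(y,y)$. The real symmetric matrix $h$ differs from $\tilde H_B$ only between sites at distance $r_0$ from $y$.

We claim that, for large $r_0,L$ and small $\delta'\le\delta$ and $c$, the spectral measure of $h$ at $y$ gives mass at least $c$ to $(E-\delta,E+\delta)$ whenever $\|V_B-v\|_\infty\le\delta'$.

Otherwise, take counterexamples with $r_0,L\to\infty$ and $\delta',c\to0$. Along a subsequence, $E$ and $v$ converge, and $\Lambda-y$ converges to a product of lines and half-lines. All moments converge to those of the spectral measure of $v+A$ on this product. That measure is a shifted convolution of one-dimensional measures, and its support is $[v-b,v+b]\ni E$. The convergence is therefore weak, which is a contradiction.

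Thus $h$ has an eigenvalue $E-\lambda_0$, with $|\lambda_0|<\delta$, of weight at least $c/|B|$ at $y$. Add a constant $\lambda$ to $V_B$. As a function of $\lambda$, $G(y,y)$ is monotone between its at most $|B|$ poles. For $|\lambda-\lambda_0|<\rho$, its derivative has modulus at least $c/(|B|\rho^2)$. Within this interval, $|G(y,y)|\le1/\delta$ therefore holds on a set of length at most $C\rho^2$.

Fix a small $\rho\le\delta$. On a set of $\lambda\in[-2\delta,2\delta]$ of length at least $\rho$, the shifted potential satisfies $|V_y-\sigma_y|<\delta$, and so $|\sigma_y|\le W/2-\delta$. Integration over $\|V_B-v\|_\infty\le\delta'$ proves (a).

By (a) and Eq. (S3), the $\mathbb E_B$-averaged spectral measure at $y$ has density at least $c_0/W$ on $I$. Hence $\mathbb E_B\operatorname{Im}G_\Lambda(y,y;z)\ge c$. Let $\Lambda\uparrow\mathbb Z^d$ and use Eq. (S2) with $\theta_y\le\pi$. After decreasing $c_0$, this gives (b). ∎

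The density bound also gives the sizes of the denominators in Eq. (5). From now on $N=(2r_0+1)^d$. By Lemma 1, both events in Lemma 2 keep probability at least $c_0/2$ when intersected with $\{\|P\|\ge cP^*\}$, for any multi-affine $P$ and a small constant $c$.

### S2. An auxiliary transport bound

We need a power improvement on the ballistic estimate, at arbitrary disorder. A recent preprint addresses diffusion at weak disorder in $d=3$ [19]. We do not use it.

**Lemma 3.** *On $\mathbb Z^d$, there is $\alpha\in(0,1/2]$ such that, for $0<\eta\le1$,*

$$\int_I\mathbb E\sum_x|x|^2|G(x,0;E+i\eta)|^2\,dE\le C\eta^{\alpha-3}.\tag{S5}$$

*Proof.* Let $X$ be one coordinate, and let $B$ be the block of Lemma 2 around $0$. Put

$$m_x=\|(1+X^2)^{1/2}G\delta_x\|^2,\qquad m_B=\sum_{x\in B}m_x,\qquad \mathfrak m=\mathbb E\,m_0<\infty.$$

Then $m_x\ge c$, and translation invariance gives $\mathbb E\,m_B\le C\mathfrak m$.

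**Step 1.** We show that

$$\mathfrak m\le C\mathfrak m_+,\qquad \mathfrak m_+=\mathbb E[m_0\mathbf 1\{\theta_0\ge c_0\}].\tag{S6}$$

Let primes refer to an independent resampling of $V_B$, and set $\rho=(m_B/m_B')^{1/2}$. Fix a small $\epsilon$ and a large $T$. The event $m_0\le\epsilon m_B$ contributes at most $C\epsilon\mathfrak m$ to $\mathfrak m$.

Suppose next that $m_0>\epsilon m_B$ and $\rho>T$. The identity $G(\tilde H-z)\delta_{x+e_1}=\delta_{x+e_1}$ shows that $m_{x'}\ge cm_x$ for some $x'$ within distance 2 of $x$ with a larger first coordinate. Iterating, we find five distinct sites $x\in B$ with $m_x\ge cm_0$. There are three cases.

*Case 1: one of the five sites has $\theta_x\ge c_0$.* By translation invariance, this contributes at most $C\mathfrak m_+$.

*Case 2: one of them has $|G(x,x)|\le\sqrt\rho$.* Resample $V_x$ alone, changing it by $v$, and mark the result by double primes. Then

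$$G''(u,u)-G(u,u)=-\tau\,G(u,x)^2,\qquad \tau=\frac{v}{1+vG(x,x)}.$$

With probability at least $1/2$ we have $|v|\ge W/4$, and then $|\tau|\ge c/\sqrt\rho$.

Sum the absolute values over $u$ with weight $1+X(u)^2$. Compare both $G$ and $G''$ with $G'$, using the resolvent identity and the Cauchy–Schwarz inequality. The result is

$$|\tau|\,m_x\le W\sqrt{m_B'}\,\big(\sqrt{m_B}+\sqrt{m_B''}\big).$$

Since $m_x\ge c\epsilon m_B$ and $m_B'=m_B/\rho^2$, this forces $m_B''\ge c\epsilon^2Tm_B$ once $T\ge C/\epsilon^2$. Because $\mathbb E\,m_B''\le C\mathfrak m$, summing over $x\in B$ bounds the contribution by $C\mathfrak m/(\epsilon^2T)$.

*Case 3: all five have $|V_x-\sigma_x|<\rho^{-1/2}$ and $\theta_x<c_0$.* Each of these $V_x$ lies within $2\rho^{-1/2}$ of an end of $\mathcal W$, since otherwise $\theta_x\ge\pi/2$.

Let $\Delta$ be the fifth smallest distance of a potential in $B$ from the ends of $\mathcal W$. Then $m_0\le16\Delta^{-4}m_B'$ and $\Delta\le2T^{-1/2}$. The variable $\Delta$ is independent of $m_B'$, and $\mathbb P(\Delta<u)\le Cu^5$. The contribution is therefore at most $CT^{-1/2}\mathfrak m$.

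It remains to treat $\rho\le T$, where $m_0\le T^2m_B'$. Write $m_0=\|\Phi\|^2/|D|^2$, with $\Phi,D$ multi-affine in $V_B$. By Lemma 1, the event $|D|\le\epsilon'D^*$ contributes at most $CT^2\sqrt{\epsilon'}\,\mathfrak m$. On its complement, $m_0\le(\Phi^*/\epsilon'D^*)^2$.

By Lemma 2(b), with conditional probability at least $c_0/2$ we have both $\theta_0\ge c_0$ and $m_0\ge c(\Phi^*/D^*)^2$. Hence $\mathbb E(\Phi^*/D^*)^2\le C\mathfrak m_+$.

Choose $\epsilon$, then $T$, then $\epsilon'$, so that the multiples of $\mathfrak m$ total at most $\mathfrak m/2$. This proves Eq. (S6).

**Step 2.** The matrix $J=[\tilde H,X]$ is bounded, real and antisymmetric, and $XG\delta_0=GJG\delta_0$. Define

$$\zeta=\bar GJG\delta_0=(1-2i\eta\bar G)XG\delta_0,\qquad \bar x=\frac{(\phi_0,X\phi_0)}{\|\phi_0\|^2}.$$

Write $G_{00}=(V_0-\sigma_0)^{-1}$. Equation (S1) gives

$$\zeta=G_{00}\,\beta-2i(\operatorname{Im}\sigma_0)|G_{00}|^2\,\bar x\,\bar\phi_0,\qquad \beta=(1-2i\eta\bar G^{(0)})X\phi_0.$$

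The vector $\beta$ does not depend on $V_0$. Its norm is $\|X\phi_0\|$, because the operator in parentheses is a Cayley transform. The second term of $\zeta$ has norm at most $2|\bar x|\,\|G\delta_0\|$.

Under the measure $|G_{00}|^2dV_0$ on $\mathcal W$, the phase of $G_{00}$ is uniform on an interval of length $\theta_0$. If $\theta_0\ge c_0$, averaging component by component gives

$$\mathbb E_0\|\operatorname{Im}(G_{00}\beta)\|^2\ge c\,\mathbb E_0\|XG\delta_0\|^2.$$

Also $\mathbb E\|G\delta_0\|^2\le C/\eta$ by Eq. (S2). Combining these facts with Eq. (S6), we obtain

$$\mathbb E\|XG\delta_0\|^2\le C\,\mathbb E\|\operatorname{Im}\zeta\|^2+C\,\mathbb E\big[\bar x^2\|G\delta_0\|^2\big]+C/\eta.\tag{S7}$$

**Step 3.** Translation-covariant random matrices $K$ form a Hilbert space with squared norm $\mathbb E\|K\delta_0\|^2$, as in linear response theory [20]. Transposition is unitary on this space. It exchanges left and right multiplication by $\tilde H$, which are commuting bounded self-adjoint operators.

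Let $\varrho(dE_1,dE_2)$ be their joint spectral measure in the vector $J$, and let $J[k]$ be the result of applying a function $k(E_1,E_2)$ of them to $J$. Since $J^T=-J$, the diagonal of $J[k]$ vanishes when $k$ is symmetric.

Put $a_j=E_j-z$, $\omega=E_1-E_2$, and

$$\mathcal D=\int\frac{\min(1,\omega^2/\eta^2)}{|a_1a_2|^2}\,d\varrho.$$

The vector $\operatorname{Im}\zeta$ corresponds to the kernel $\eta\omega/|a_1a_2|^2$. Since $|a_1a_2|\ge\max(\eta|\omega|,\eta^2)$, we get $\mathbb E\|\operatorname{Im}\zeta\|^2\le\mathcal D$.

Next, $\bar x\|G\delta_0\|^2=J[k](0,0)$ with $k=1/(|a_1|^2a_2)$. On $|\omega|\le\eta$ we may replace $k$ by its antisymmetric part, $-\omega/(2|a_1a_2|^2)$. The new kernel $\tilde k$ satisfies

$$|a_1\tilde k|\le\min(1,|\omega|/\eta)/|a_1a_2|.$$

From $J[\tilde k]=G\,J[a_1\tilde k]$ we get $|\bar x|\,\|G\delta_0\|\le\|J[a_1\tilde k]\delta_0\|$. The second expectation on the right of Eq. (S7) is thus also at most $\mathcal D$. Hence

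$$\mathbb E\|XG\delta_0\|^2=\int\frac{d\varrho}{|a_1a_2|^2}\le C\mathcal D+C/\eta.\tag{S8}$$

**Step 4.** Apply Eq. (S8) on a slightly larger interval that supports a Lipschitz function $\chi$ with $\mathbf 1_I\le\chi\le1$. We have

$$\int\frac{\chi(E)\,dE}{|a_1a_2|^2}=\frac{2\pi\chi(E_1)}{\eta(\omega^2+4\eta^2)}+O(\eta^{-2}).$$

Define

$$F(\eta)=\int\frac{\chi(E_1)\,\eta^2}{\omega^2+4\eta^2}\,d\varrho,\qquad\text{so that}\qquad \eta F'(\eta)=\int\frac{2\chi(E_1)\,\eta^2\omega^2}{(\omega^2+4\eta^2)^2}\,d\varrho.$$

Integrate Eq. (S8) against $\eta^3\chi(E)\,dE$, and use $\min(1,\omega^2/\eta^2)\le5\omega^2/(\omega^2+4\eta^2)$. This gives $\alpha F\le\eta F'+\eta$ for some $\alpha\in(0,1/2]$.

Thus $(\eta^{-\alpha}F)'\ge-\eta^{-\alpha}$, and $F(\eta)\le(F(1)+2)\eta^\alpha$. Each coordinate contributes at most $2\pi\eta^{-3}F+C\eta^{-2}$ to the left side of Eq. (S5). ∎

### S3. Proof of Theorem 1

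We use a cutoff to compare finite and infinite systems. Given $x$ and $j\ge8$, let $\chi$ equal 1 within sup-distance $j/4$ of $x$, vanish beyond $j/2$, and have slope at most $4/j$. For $u=G_{\mathbb Z^d}\delta_x$, we have $(\tilde H-z)\chi u=\delta_x+[A,\chi]u$. Lemma 3 gives

$$\int_I\mathbb E\|[A,\chi]u\|^2\,dE\le Cj^{-4}\eta^{\alpha-3}.\tag{S9}$$

Condition (AC) enters in one way. For a wall site $y$ of the infinite system, $\operatorname{Im}G(y,y;E+i\eta)$ converges in $L^1(I)$ almost surely as $\eta\downarrow0$. Its integral is at most $\pi$, so it also converges in $L^1(dE\,d\mathbb P)$. It is therefore uniformly integrable along any sequence $\eta\to0$.

**Part (a).** Take $\eta=L^{-1/2}$, and define

$$M=\mathbf 1_\Gamma G_\Lambda\mathbf 1_\Gamma,\qquad Y=\operatorname{Im}M=\sum_n\ell_n\,\psi_n\psi_n^T\big|_\Gamma,\qquad \ell_n=\frac{\eta}{|E_n-z|^2}.$$

We show that $Y$ is small outside a subspace of small dimension.

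First attach an absorber to the wall, setting $\hat G=(\tilde H_\Lambda-i\mathbf 1_\Gamma-z)^{-1}$. Then $\|\mathbf 1_\Gamma\hat Gf\|^2\le\operatorname{Im}(f,\hat Gf)$ for every $f$. It follows that $\|\mathbf 1_\Gamma\hat G\|^2\le1/\eta$ and, by Eq. (S2), that $\mathbb E\|\mathbf 1_\Gamma\hat G\delta_x\|^2\le\pi/W$.

Let $j$ be the sup-distance from $x$ to $\Gamma\cup\Lambda^c$. At most $C|\Gamma|$ sites have a given $j$. For $j\le r$, use the last bound. For $j>r$, use $\mathbf 1_\Gamma\hat G\delta_x=-\mathbf 1_\Gamma\hat G[A,\chi]u$ and Eq. (S9). Choosing $\eta r=\eta^{\alpha/4}$ and using $\hat G^T=\hat G$, we obtain

$$\int_I\mathbb E\,\eta\|\hat G\mathbf 1_\Gamma\|_{\rm HS}^2\,dE\le C|\Gamma|\big[\eta r+\eta^\alpha(\eta r)^{-3}\big]\le C|\Gamma|\eta^{\alpha/4}.\tag{S10}$$

Now remove the absorber. Let $\Pi$ be the spectral projection of $M^*M$ onto $(T^2,\infty)$. The identity $G_\Lambda\mathbf 1_\Gamma=\hat G\mathbf 1_\Gamma(1-iM)$ gives

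$$\operatorname{Tr}\Pi^\perp Y\Pi^\perp=\eta\|G_\Lambda\mathbf 1_\Gamma\Pi^\perp\|_{\rm HS}^2\le(1+T)^2\,\eta\|\hat G\mathbf 1_\Gamma\|_{\rm HS}^2.\tag{S11}$$

To bound the rank of $\Pi$, consider $M_T=(M^{-1}-i/T)^{-1}$, the wall resolvent with absorption $1/T$. It has at least $\operatorname{rank}\Pi$ singular values of size at least $T/2$, and $\operatorname{Im}M_T\ge M_T^*M_T/T$. Taking the trace and using Eq. (S2) gives

$$\mathbb E\operatorname{rank}\Pi\le4\pi|\Gamma|/(WT).\tag{S12}$$

Put $K=L^\kappa$. If $q_n(y)>1/K$ and $\Pi_{yy}\le1/(4K)$, then

$$|(\Pi\psi_n)(y)|\le\Pi_{yy}^{1/2}\|\psi_n\|_{2,\Gamma}\le|\psi_n(y)|/2,$$

so $\psi_n(y)^2\le4|(\Pi^\perp\psi_n)(y)|^2$. At most $4K\operatorname{rank}\Pi$ sites violate the condition on $\Pi_{yy}$. Therefore

$$\sum_{n,y}\ell_n\psi_n(y)^2\mathbf 1\{q_n(y)>1/K\}\le4\operatorname{Tr}\Pi^\perp Y\Pi^\perp+4K^2\operatorname{rank}\Pi+\sum_yY_{yy}\mathbf 1\{Y_{yy}>K\}.$$

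Choose $T=K^3$ and $\kappa=\alpha/50$. Take expectations and integrate over $E\in I$. By Eqs. (S10)–(S12), the first two terms are at most $C|\Gamma|L^{6\kappa-\alpha/8}$ and $C|\Gamma|L^{-\kappa}$. Both are $o(|\Gamma|)$.

In the third term, sites within $L^{3/4}$ of a lateral face contribute $o(|\Gamma|)$ by Eq. (S2). At the other sites, the Combes–Thomas estimate [15] shows that $Y_{yy}$ differs from its infinite-system value by a uniform $o(1)$. Uniform integrability makes this term $o(|\Gamma|)$ as well.

Finally, $\int_I\ell_n\,dE\ge1$ for $E_n\in I$ and large $L$. This proves (a).

**Part (b).** Now take $\eta=L^{-1-\alpha/8}$. A fixed fraction of the sites $y\in\Gamma$ lie at distance at least $L/4$ from $\Lambda^c$. For these, use the cutoff with $j=L/4$, so that $G_\Lambda\delta_y=\chi u-G_\Lambda[A,\chi]u$. Equations (S2) and (S9) give

$$\int_I\mathbb E|G_\Lambda(y,y)-G_{\mathbb Z^d}(y,y)|\,dE\le C\eta^{-1/2}L^{-2}\eta^{(\alpha-3)/2}\le CL^{-\alpha/4}.$$

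Uniform integrability of $Y_{yy}$ thus persists at this smaller $\eta$.

If $\psi_n(y)^2>K\eta$, then $Y_{yy}>K/2$ for $|E-E_n|\le\eta$. Consequently,

$$\sum_{E_n\in I}\psi_n(y)^2\mathbf 1\{\psi_n(y)^2>K\eta\}\le2\int_IY_{yy}\mathbf 1\{Y_{yy}>K/2\}\,dE.$$

The expected total weight in $I$ at $y$ is at least $c_0|I|/W$. For a large constant $K$ and large $L$, the expectation of the right side is less than half of this.

Let $Z_n=\|\psi_n\|_{2,\Gamma}^2$, and let $Z_n'$ be the part of this sum from sites with $\psi_n(y)^2\le K\eta$. We have shown that $\mathbb E\sum_{E_n\in I}Z_n'\ge c|\Gamma|$, while $\sum_nZ_n=|\Gamma|$. Also $\|\psi_n\|_{1,\Gamma}\ge Z_n'/\sqrt{K\eta}$. The Cauchy–Schwarz inequality gives

$$\mathbb E\sum_{E_n\in I}\mathcal P_n\ge\frac1{K\eta}\,\mathbb E\sum_{E_n\in I}\frac{Z_n'^2}{Z_n}\ge\frac{c|\Gamma|}{\eta}.$$

There are at most $L^d$ modes, so $\bar{\mathcal P}\ge c/(\eta L)=cL^{\alpha/8}$. This exceeds $L^\kappa$ for large $L$. ∎

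### S4. Proof of Theorem 2

Fix $x\in\Lambda$ and $E\in I$. Put $u=G_\Lambda(\cdot,x;E)$ and $U=\max_\Gamma|u|$. By Eq. (S3), it suffices to prove, for every $k$, that

$$\mathbb P\big(\sigma_x\in\mathcal W,\ \|u\|_{1,\Gamma}>C_k(\ln L)^{N+d}\,U\big)\le C_kL^{-k}.$$

Constants in this section may depend on $k$. When $\sigma_x\in\mathcal W$, $u$ is an eigenvector for the admissible potential obtained by replacing $V_x$ with $\sigma_x$. Equation (3) then gives $|u|\le CU$ within distance $r_0$ of $\Gamma$.

**Reduction to independent variables.** Split $\Gamma$ into $O((\ln L)^{d-1})$ classes, each with mutual distances at least $C_1\ln L$. Fix a class $\{y_i\}$, and let $B_i$ be the blocks of Lemma 2.

Let $V'$ be an independent resampling on $\bigcup_iB_i$. Let $V^i$ equal $V$ on $B_i$ and $V'$ elsewhere. Each $V^i$ has the original law. Its resolvent $G^i$ and column $u^i$ satisfy

$$u^i=u+G^i(V-V^i)u,$$

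where $V-V^i$ is supported in the other blocks.

Take $C_1$ large. By (Loc) and Markov's inequality, outside an event of probability $CL^{-k-1}$, we have $|G^i(y_i,x')|\le L^{-3d}$ for all $i$ and all $x'$ in the other blocks. The variables $X_i=|u^i(y_i)|$ then satisfy

$$\big|X_i-|u(y_i)|\big|\le CL^{-2d}U.\tag{S13}$$

Conditionally on $V'$, the $X_i$ are independent.

**Resonant tails.** Write $X_i=|P_i|/|D_i|$, where $D_i$ is the determinant and $P_i$ is a cofactor, both multi-affine in $V_{B_i}$. Set $f_i=P_i^*/D_i^*$.

The cofactor does not depend on $V_{y_i}$. Also $D_i=(V_{y_i}-\sigma_{y_i})\tilde D_i$, with $|\tilde D_i|\le2D_i^*/W$. By Lemmas 1 and 2, an event independent of $V_{y_i}$, of probability at least $c_0/2$, gives

$$|\sigma_{y_i}|\le W/2-\delta,\qquad X_i\ge cf_i/|V_{y_i}-\sigma_{y_i}|.$$

Requiring in addition that $|V_{y_i}-\sigma_{y_i}|\le\delta\min(1,f_i/\lambda)$, we obtain, for every $\lambda>0$,

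$$\mathbb P(X_i\ge c\lambda\mid V')\ge c\min(1,f_i/\lambda).\tag{S14}$$

**A few sites dominate.** If at most $C_2\ln L$ of the $f_i$ are nonzero, then $\sum_iX_i\le C_2\ln L\,\max_iX_i$. Otherwise choose $\lambda$, depending on $V'$, so that

$$\sum_i\min(1,f_i/\lambda)=C_2\ln L.$$

By Eq. (S14) and independence, $\max_iX_i\ge c\lambda$ except with probability $L^{-cC_2}$.

By Eq. (S4), the sum $\sum_i\min(1,X_i/\lambda)$ has conditional mean at most $C(\ln L)^{N+1}$. Its terms are independent and lie in $[0,1]$. By Chernoff's inequality it obeys the same bound, with a larger $C$, except with probability $L^{-k-1}$.

For large $C_2$, outside an event of probability $CL^{-k-1}$, we conclude that

$$\frac{\sum_iX_i}{\max_iX_i}\le\sum_i\min\Big(1,\frac{X_i}{c\lambda}\Big)\le C(\ln L)^{N+1}.$$

Equation (S13) now gives $\sum_i|u(y_i)|\le C(\ln L)^{N+1}U$. Summing over the classes proves Eq. (6). The bound on $\bar{\mathcal P}$ follows because $\mathcal P_n\le|\Gamma|$ on the exceptional event. ∎

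### S5. Proof of Theorem 3

Fix $x$ and $E\in I$, and put $u=G_\Lambda(\cdot,x;E)$ and $R=wu$. In this section $\|\cdot\|$ is the sup norm. By Eq. (S3), it suffices to bound $\sum_y\mathbb E\,|R(y)|/\|R\|$.

Deleting site $y$ changes $R$ into $R^{(y)}=R-u(y)\,w\phi_y$. Call $y$ a *gate* if

$$\sigma_y\in\mathcal W\quad\text{and}\quad\|R^{(y)}\|\le|R(y)|/4.$$

We show that a site becomes a gate with probability comparable to its relative amplitude, up to logarithms, and that there are few gates.

**Creating a gate.** On the block $B$ around $y$, write $R=Q/D$ by Cramer's rule. Put $P=Q(y)$ and $f_y=P^*/Q^*\le1$. Equation (S4) gives

$$\mathbb E_B\frac{|R(y)|}{\|R\|}\le C(\ln L)^Nf_y\mathbf 1\{f_y\ge L^{-2d}\}+CL^{-d}.\tag{S15}$$

Suppose $f_y>0$. By Eq. (S1),

$$\frac QP=\frac{R}{R(y)}=\frac{w\phi_y}{w(y)}+(V_y-\sigma_y)\,a,\qquad (V_y-\sigma_y)\,a=\frac{R^{(y)}}{R(y)},$$

where $P$ and the vector $a$ do not depend on $V_y$.

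With probability at least $c_0/2$ over the other potentials in $B$, we have $|\sigma_y|\le W/2-\delta$ and $|P|\ge cP^*$. Then $\|Q/P\|\le C/f_y$ for all $V_y\in\mathcal W$, and so $\|a\|\le C/f_y$. Site $y$ is then a gate whenever $|V_y-\sigma_y|\le cf_y$. Thus

$$\mathbb P_B\big(y\text{ is a gate and }|R(y)|\ge cf_y\|R\|\big)\ge cf_y.$$

Let $\mathcal N$ be the number of gates with $|R(y)|\ge cL^{-2d}\|R\|$. Summing Eq. (S15) over $y$ gives

$$\mathbb E\,\|R\|_1/\|R\|\le C(\ln L)^N\,\mathbb E\mathcal N+C.\tag{S16}$$

**Counting gates.** Suppose two gates $y,y'$ have values of $|R|$ within a factor of two. Then $|R^{(y)}(y')|\le|R(y')|/2$, which implies

$$|u(y)\phi_y(y')|\ge|u(y')|/2.$$

Multiplying by the inequality with $y$ and $y'$ exchanged gives $|\phi_y(y')\phi_{y'}(y)|\ge1/4$. The weight $w$ has dropped out.

At a gate, $|V_y-\sigma_y|\le W$, so $|\phi_y(y')|\le W|G(y,y')|$. Hence $|G(y,y')|\ge1/(2W)$. By (Loc), outside an event of probability $CL^{-d}$, this forces $|y-y'|\le C\ln L$ for all such pairs.

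Each dyadic range of $|R|$ then contains at most $C(\ln L)^d$ gates, and only $C\ln L$ ranges contribute to $\mathcal N$. Therefore $\mathbb E\mathcal N\le C(\ln L)^{d+1}$. Equation (S16) proves Eq. (7) with $p=N+d+1$. ∎
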